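\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={6in,9in}]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\sX{\mathsf X}
\def\eps{\varepsilon}
\def\ph{\varphi}

\begin{document}
\title{\sc Peeling of an elastic beam off a rigid wall in a viscous fluid with the Navier slip boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an incompressible fluid, governed by the 2D Navier--Stokes equations, between a rigid wall and a viscoelastic beam. The Navier slip condition holds on both surfaces. The beam may initially lie on the wall along an arbitrary closed set, so that the fluid is sealed in pockets bounded by contact lines. For all finite-energy data with positive fluid volume we construct a global weak solution in which {\em the beam detaches completely in finite time}. The detachment time is bounded in terms of the energy and the volume alone, and no external force is applied. In contrast, if the no-slip condition holds on either surface, the contact set of every finite-energy solution is constant up to null sets. Thus slip resolves the contact line paradox for this fluid-structure system. The proof rests on a logarithmic entropy inequality whose weight is built from the horizontal momentum of the solution. This weight removes all dependence on the initial entropy, which is infinite for the data of interest.
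\end{abstract}

\section{Introduction}
We study a layer of viscous, incompressible fluid between a rigid wall and a beam. The fluid slips along both surfaces according to Navier's law. The beam is allowed to rest on the wall, and we ask whether the fluid can lift it off.

The first existence theorem for an elastic structure coupled to a fluid by Navier slip is due to Muha and \v Cani\'c \cite{MC}. Their weak solutions exist as long as the fluid domain does not degenerate; see \cite{MR,CKS} for recent extensions. One of their motivations was to model contact, in particular in heart valves. Such a model has to permit two events, closing and opening.

Closing is excluded by the no-slip condition. This was proved for a rigid disk by Hillairet \cite{Hil}, for a damped beam by Grandmont and Hillairet \cite{GH}, and for an undamped beam by Liu \cite{Liu}. With slip on both surfaces, finite-time contact was proved for a rigid ball by G\'erard-Varet, Hillairet and Wang \cite{GVHW}, and for a damped beam in a driven channel by Tawri and Ward \cite{TW}. Casanova, Grandmont and Hillairet \cite{CGH} gave a weak formulation of the no-slip problem which remains meaningful at contact.

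Opening is a different problem. If the beam lies on the wall along an interval, the fluid can enter only behind a {\em moving contact line}. Without slip such a line dissipates energy at an infinite rate, which is the paradox of Huh and Scriven \cite{HS}. For formal and experimental studies of the elastic version, see \cite{FK,LPN}. Slip makes the cost finite, but this does not show that the line moves. Indeed, there are sealed pockets which are exact equilibria (Remark~\ref{pinned}).

The closest rigorous result is due to Trifunovi\'c \cite{Tri}, who proved detachment of a plate from a wall in a {\em compressible} fluid. There the plate is lifted by the positive barotropic pressure, whereas the pressure of an incompressible fluid has no sign. For capillary surfaces, moving contact lines with a positive angle have been studied near equilibrium \cite{GT} and near a wedge \cite{GKLMS}. Spreading with zero angle and large data is known for the fourth-order thin-film equation \cite{BBD,BP}. Those proofs use a family of entropies for which we know no counterpart when the restoring force is bending.

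We prove that with Navier slip the beam peels off completely in finite time, for arbitrary initial contact sets and arbitrarily large data (Theorem~\ref{main}). We also show that this is impossible if one of the two surfaces is a no-slip surface (Theorem~\ref{noslip}). To our knowledge, this is the first proof of detachment, and of the motion of contact lines, for an elastic structure in an incompressible Navier--Stokes fluid. The structure is the damped beam of \cite{GH,TW}. Unlike the shell in \cite{MC}, it moves only transversally, and the damping is used in the proof.

The main step is a decay estimate for contact-free solutions that does not depend on how thin the initial gap is. Let $h$ be the height of the beam. Testing the beam equation with $-h_{xx}$, as in \cite{GH}, shows that the entropy $\int\log(1/h)$ is dissipated at the rate $\int h_{xxx}^2$. This is a relative of the entropies of Bernis--Friedman \cite{BF} and Bresch--Desjardins \cite{BD}. By itself it is of no use here, since the entropy is infinite when the contact set has positive measure.

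The additional information comes from slip. Horizontal plug flows are admissible test functions with a cost that stays bounded as the gap closes. They yield a conservation law for the horizontal momentum, whose flux $K$ is small wherever the beam lies flat on the wall. On the other hand, if the energy does not decay, then the time integral of $K$ grows linearly at {\em every} point. We use this time integral as a local clock, and switch the entropy on at each point only when its clock has started to run. The weighted entropy is initially zero, and switching it on has a bounded cost, because the clock can advance only where the beam is not flat.

Integrating a stress in time is reminiscent of the argument of Kazhikhov and Shelukhin \cite{KS} for gas dynamics. The clock has to be smoothed on the variable length scale $h^{2/3}$. This scale was used by Liu \cite{Liu} to regularize a test function in the no-slip problem.

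\section{Problem description}
Let $\T=\R/\mathbb Z$. The beam is the graph of $h(t,\cdot)\ge0$. The fluid domain and the {\em contact set} are
\[
\Omega(t)=\{(x,y):x\in\T,\ 0<y<h(t,x)\},\qquad Z(t)=\{x\in\T:h(t,x)=0\}.
\]
Units are chosen so that the period, the fluid density and the bending stiffness equal $1$.

{\bf The fluid.} With $\mathbb Du=\frac12(\nabla u+\nabla u^T)$ and $\sigma=-pI+2\mu\mathbb Du$,
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u=\nabla\cdot\sigma,\qquad\nabla\cdot u=0\qquad\text{in }\Omega(t).
\end{equation}
On the wetted part of the wall,
\begin{equation}\label{wall}
u_2=0,\qquad\sigma e_2\cdot e_1=\beta_0u_1.
\end{equation}

{\bf The structure and the coupling conditions.} Let $\nu$ and $\tau$ be the outer unit normal and the unit tangent to the beam, and let $S=(1+h_x^2)^{1/2}$. Where $h>0$, the kinematic and dynamic conditions are
\begin{gather}
(u-h_te_2)\cdot\nu=0,\qquad\sigma\nu\cdot\tau=-\beta_1(u-h_te_2)\cdot\tau,\label{slip}\\
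\rho h_{tt}+h_{xxxx}-\gamma h_{xxt}=-S\,\sigma\nu\cdot e_2.\label{beam}
\end{gather}
We assume throughout that
\[
\rho,\mu,\gamma>0,\qquad\beta_0,\beta_1\ge0,\qquad\beta:=\beta_0+\beta_1>0.
\]
If $\beta_0=0$, the wall is a line of symmetry, and the problem describes two identical beams in contact with each other.

{\bf Notation.} Integrals without a domain are over $\T$, and $\|\cdot\|_p$ is the norm of $L^p(\T)$. The traces of $u$ at $y=0$ and $y=h$ are $u^-$ and $u^+$. The flux is $q=\int_0^hu_1\,dy$. All three are set to zero where $h=0$. Conservation of mass, including across the contact set, reads
\begin{equation}\label{mass}
h_t+q_x=0\quad\text{on }\T .
\end{equation}
In particular the volume $\bar h=\int h$ is constant.

\section{Weak formulation}
\subsection{A formal energy inequality}
By \eqref{slip} we have $u^+-h_te_2=u_1^+(1,h_x)$. Set
\begin{gather*}
a_h(u,w)=2\mu\int_\Omega\mathbb Du:\mathbb Dw+\int\big(\beta_0u_1^-w_1^-+\beta_1S^3u_1^+w_1^+\big),\\
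E=\frac12\int_\Omega|u|^2+\frac12\int(\rho h_t^2+h_{xx}^2),\qquad D=a_h(u,u)+\gamma\int h_{xt}^2 .
\end{gather*}
Smooth solutions satisfy $E'+D=0$.

\subsection{Estimates in a thin gap}
In this subsection time is frozen. A {\em state} is a triple $(h,h_t,u)$ such that $0\le h\in H^2(\T)$, $h_t\in H^1(\T)$, $u\in H^1(\Omega)^2$, $\nabla\cdot u=0$, $u_2^-=0$, $u_1^-\in L^2(\T)$, and \eqref{mass} holds. Differentiating $q$ gives
\begin{equation}\label{ht}
h_t=u_2^+-h_xu_1^+ .
\end{equation}

Fix $R>0$ and consider states with $E\le R$ and $\bar h\le R$. The letter $C$ and the symbol $\lesssim$ refer to constants that depend only on $R,\rho,\mu,\gamma,\beta_0,\beta_1$. {\em They never depend on a lower bound for $h$.} We fix a constant $H\ge1$ with $h\le H$. The following functions of $x$ are defined where $h>0$, and extended by zero:
\begin{gather*}
d=\Big(\int_0^h|\nabla u|^2dy\Big)^{1/2},\qquad k=\Big(\int_0^h|u|^2dy\Big)^{1/2},\qquad\bar u=\frac qh,\\
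g=d+|u_1^-|+|h_{xt}|,\qquad\kappa=k+|h_t|,\qquad b=|h_{xx}|+\frac{h_x^2}h .
\end{gather*}

Part (a) of the next lemma is known; we follow \cite{Liu}. Part (b) is an inequality of the type introduced by Bernis \cite{Ber}.

\begin{lemma}\label{geom}
{\rm(a)} $|h_x|\lesssim h^{1/3}$ and $\|b\|_2\lesssim1$.

{\rm(b)} If $0<h\in H^3(\T)$ and $0\le\omega\in H^1(\T)$, then
$\int\omega h^{-1/3}b^2\lesssim\|\omega h_{xxx}\|_2+\|\omega_x\|_2$.

{\rm(c)} Let $h>0$. There is $\eps_0=\eps_0(R)>0$ such that $\delta=\eps_0h^{2/3}$ satisfies $\delta\le\frac12$ and $|\delta_x|\le\frac12$. On $I_x=(x-\delta(x),x+\delta(x))$ the function $h$ is comparable to $h(x)$. The averaging operator $\cA\zeta(x)=|I_x|^{-1}\int_{I_x}|\zeta|$ is bounded on $L^p(\T)$, $1\le p\le\infty$, by an absolute constant.
\end{lemma}
\begin{proof}
(a) Adding a constant to $h$ and letting it tend to zero, we may assume $h>0$. We have
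\[
(h_x^3/h)_x=3h_x^2h_{xx}/h-h_x^4/h^2\le\tfrac94h_{xx}^2 .
\]
Integration between $x$ and a zero of $h_x$, on either side of $x$, gives $|h_x|^3\le\frac94\|h_{xx}\|_2^2\,h$. Integration of the equality over $\T$ gives $\|h_x^2/h\|_2\le3\|h_{xx}\|_2$.

(b) Let $r$ be the right-hand side, and put
\[
X_1=\int\omega h^{-1/3}h_{xx}^2,\qquad X_2=\int\omega h^{-7/3}h_x^4,\qquad X_3=\int\omega h^{-4/3}h_x^2h_{xx}.
\]
Integration by parts gives
\[
X_1=\tfrac13X_3-\int h^{-1/3}h_x(\omega h_{xxx}+\omega_xh_{xx}),\qquad
X_3=\tfrac49X_2-\tfrac13\int\omega_xh^{-4/3}h_x^3 .
\]
By (a), the last integral in each formula is $O(r)$. Hence
$X_3\le(X_1X_2)^{1/2}\le\frac98X_1+\frac29X_2\le\frac78X_3+Cr$.
It follows that $X_3\le Cr$, and then that $X_1+X_2\lesssim r$.

(c) The bounds on $\delta$ follow from (a). They imply $\frac12\le\delta(x')/\delta(x)\le\frac32$ for $x'\in I_x$. Fubini's theorem now gives the $L^1$ bound for $\cA$, and the $L^\infty$ bound is obvious.
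\end{proof}

\begin{lemma}\label{vel}
We have $\|g\|_2\lesssim D^{1/2}$, $\|\kappa\|_2\lesssim1$, and pointwise
\[
|u|\lesssim g,\qquad|u_2|+|u_1-\bar u|+|h\bar u_x|\lesssim h^{1/2}d,\qquad k\lesssim h^{1/2}g,\qquad\kappa\lesssim h^{1/3}g .
\]
If $h>0$, then $\|\kappa\|_\infty\lesssim D^{1/2}$, and consequently $\|\kappa^2\|_2\lesssim D^{1/2}$.
\end{lemma}
\begin{proof}
We use the following form of Korn's inequality \cite{KO,Dur}. If $B\subset\R^2$ is star-shaped with respect to a disk of radius $c\operatorname{diam}B$, and $\int_B\operatorname{curl}u=0$, then $\|\nabla u\|_{L^2(B)}\le C(c)\|\mathbb Du\|_{L^2(B)}$.

Extend $u_1$ evenly and $u_2$ oddly across the wall. The extension is in $H^1$ and its curl is odd in $y$. Since $h$ is uniformly Lipschitz, the sets
\[
\{(x',y):|x'-x|<\eps h(x),\ |y|<h(x')\},\qquad h(x)>0,
\]
satisfy the hypothesis with a uniform $c$ if $\eps=\eps(R)$ is small. A covering of bounded overlap gives $\|d\|_2\lesssim D^{1/2}$. Since $|u_1^+-u_1^-|\le h^{1/2}d$ and $\beta>0$, we obtain $\|g\|_2\lesssim D^{1/2}$.

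The pointwise bounds follow by integration in $y$, from \eqref{ht}, and from $h\bar u_x=-u_2^++(u_1^+-\bar u)h_x$. Finally, $h_t$ has zero mean, so $\|h_t\|_\infty\le\|h_{xt}\|_2$. Also $k^2+|(k^2)_x|\lesssim g^2$, so $\|k\|_\infty^2\lesssim D$.
\end{proof}

\subsection{The weak ALE formulation}
We use the ALE mapping $(x,z)\mapsto(x,hz)$, $0<z<1$, and write $\hat u(x,z)=u(x,hz)$. The {\em velocity vector} of a state is
\[
U=(\sqrt h\,\hat u,\sqrt\rho\,h_t)\in\sX:=L^2(\T\times(0,1))^2\times L^2(\T).
\]
Thus $E=\frac12\|U\|_\sX^2+\frac12\|h_{xx}\|_2^2$.

Let $\cT(h)$ consist of the smooth functions $\chi(x,z)$ on $\T\times[0,1]$ which vanish at $z=0$ and are supported in $\{h>0\}\times[0,1]$. Such a $\chi$ defines a pair of test functions
\begin{equation}\label{test}
w=(\partial_y,-\partial_x)\big[\chi(x,y/h)\big],\qquad\psi=-\chi_x(\cdot,1).
\end{equation}
They satisfy $\nabla\cdot w=0$, $w_2^-=0$ and $(w^+-\psi e_2)\cdot\nu=0$. Tangential jumps are allowed on both surfaces. We write
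\[
W(h,\chi)=(\sqrt h\,\hat w,\sqrt\rho\,\psi),\qquad\hat w=(\chi_z/h,\ zh_x\chi_z/h-\chi_x),
\]
and denote by $\sX(h)$ the closure of $\{W(h,\chi):\chi\in\cT(h)\}$ in $\sX$.

\begin{lemma}\label{dense}
The velocity vector of a state belongs to $\sX(h)$.
\end{lemma}
\begin{proof}
We have $U=W(h,\chi)$ with $\chi=\int_0^{hz}u_1dy$, and $|\chi|\lesssim hg$. Let $\zeta$ be smooth, zero on $[0,1]$ and one on $[2,\infty)$. Then
\[
|W(h,\zeta(h/\eps)\chi)-\zeta(h/\eps)U|\lesssim g\,1_{\{\eps<h<2\eps\}} .
\]
Since $U=0$ a.e.\ on $\{h=0\}$, we may therefore assume that $\chi$ is supported in $\{h>0\}\times[0,1]$. Now write $\chi=zq+\chi_0$, where $q\in H^1(\T)$ and $\chi_0\in H^1_0(\T\times(0,1))$. Approximating both by smooth functions proves the claim.
\end{proof}

By {\em finite-energy data} we mean $0\le h_0\in H^2(\T)$ with $\bar h=\int h_0>0$, together with $U_0\in\sX(h_0)$. Their energy is denoted by $E_0$. By Lemma~\ref{dense}, every state with positive volume provides such data. Multiplying \eqref{NS} by $w$ and \eqref{beam} by $\psi$ leads to the expression
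\[
\cB(\chi)=\int_\Omega(u\cdot w_t+u\otimes u:\nabla w)-a_h(u,w)+\int(\rho h_t\psi_t-h_{xx}\psi_{xx}-\gamma h_{xt}\psi_x).
\]

\begin{definition}[Weak solution]\label{weak}
A pair $(u,h)$ is a global weak solution if the following hold.
\begin{enumerate}
\item $h\in L^\infty(0,\infty;H^2(\T))$, $U\in L^\infty(0,\infty;\sX)$, $h(0)=h_0$, and $(h,h_t,u)$ is a state for a.e.\ $t$.
\item $E(t)+\int_0^tD\le E_0$ for a.e.\ $t$.
\item Let $\cW=\{(t,x):t\ge0,\ h(t,x)>0\}$. For every smooth $\chi(t,x,z)$ which vanishes at $z=0$ and has compact support in $\cW\times[0,1]$,
\begin{equation}\label{wf}
\langle U_0,W(h_0,\chi(0))\rangle_\sX+\int_0^\infty\cB(\chi)\,dt=0 .
\end{equation}
\end{enumerate}
\end{definition}
Item 1 implies that $h$ is continuous in time with values in $C^1(\T)$. As in \cite{CGH}, the test functions do not see the contact set, while mass is conserved across it.

\section{Main result}
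\begin{theorem}[Peeling with slip]\label{main}
For every $R>0$ there is a constant $C=C(R,\rho,\mu,\gamma,\beta_0,\beta_1)$ with the following property. For all finite-energy data with $E_0\le R$ and $\bar h\le R$ there is a global weak solution such that
\[
E(t)\le Ct^{-1/3}\quad\text{for a.e. }t>0,\qquad\|h(t)-\bar h\|_\infty\le Ct^{-1/6}\quad\text{for all }t>0 .
\]
In particular, whatever the initial contact set is,
\[
Z(t)=\emptyset\quad\text{and}\quad\min h(t)\ge\bar h/2\qquad\text{for all }t\ge(2C/\bar h)^6 .
\]
\end{theorem}

The second result uses only conservation of mass and finiteness of the energy and dissipation. It therefore applies to every solution in the energy class, with or without damping.

\begin{theorem}[No peeling without slip]\label{noslip}
Let $0\le h\in L^\infty(0,T;H^2(\T))\cap W^{1,\infty}(0,T;L^2(\T))$ and $u\in L^2(0,T;H^1(\Omega(t)))^2$ satisfy \eqref{mass}. Suppose that $u_1^-=0$ or that $u_1^+=0$. Then $Z(t)$ and $Z(0)$ differ by a null set for every $t\in[0,T]$. In particular, they have the same interior.
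\end{theorem}

\begin{remark}\label{pinned}\rm
Let $0<x_1<x_2<1$. Take $h=(x-x_1)^2(x_2-x)^2$ on $(x_1,x_2)$, $h=0$ elsewhere, and $u=0$. Since $h_{xxxx}$ is constant on the pocket, this is a stationary weak solution. Hence Theorem~\ref{main} cannot hold for every weak solution, and weak solutions with contact are not unique. Our solution is a limit of solutions with a vanishing precursor film. Proposition~\ref{decay} shows that such solutions obey the decay estimate uniformly. In particular the sealed pocket is unstable: contact-free solutions starting arbitrarily close to it leave it within a fixed time.
\end{remark}

Section~\ref{approx} constructs approximate solutions and proves the uniform decay estimate. Compactness is established in Section~\ref{conv}, and both theorems are proved in Section~\ref{limit}.

\section{Approximate solutions}\label{approx}
\subsection{The regularized problem}
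For $\eta\ge0$ let $P(h)=\eta h^{-2}$. We add the repulsive force $P'(h)$ to the left-hand side of \eqref{beam}. Accordingly, we put
\[
\cB_\eta(\chi)=\cB(\chi)-\int P'(h)\psi,\qquad\cE=E+\int P(h).
\]
A {\em positive solution} on $(0,T)$ is a pair which satisfies Definition~\ref{weak} on $(0,T)$, with $\cB_\eta$ and $\cE$ in place of $\cB$ and $E$, and for which
\begin{itemize}
\item $h>0$ on $[0,T]\times\T$ and $h\in L^2(0,T;H^3(\T))$;
\item $\cE$ agrees a.e.\ with a nonincreasing function.
\end{itemize}
In this section we assume $\cE(0)\le R$ and $\bar h\le R$. The constants do not depend on $\eta$ or $T$.

We construct positive solutions by a Galerkin scheme. Let $\cT_N$ be spanned by the products of trigonometric polynomials of degree at most $N$ with $z,\dots,z^N$. Let $\eta>0$. The initial data are a positive trigonometric polynomial $h_0$ and a function $\chi_0$, with $zh_0,\chi_0\in\cT_N$. We seek $h$ and $\chi^N(t)\in\cT_N$ such that, with $(u,h_t)$ generated by $\chi^N$ through \eqref{test},
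\begin{equation}\label{gal}
\frac d{dt}\langle U,W(h,\chi)\rangle_\sX=\cB_\eta(\chi)\qquad\text{for all }\chi\in\cT_N .
\end{equation}
While $h>0$, this is a smooth system of ordinary differential equations with a positive definite mass matrix.

Equation \eqref{gal} extends to time-dependent $\chi$ with values in $\cT_N$. The choice $\chi=\chi^N$ and Reynolds' transport theorem give $\cE'+D=0$. Thus
\[
\|(\log h)_x\|_1\le\|h_x\|_2\|h^{-1}\|_2\lesssim\eta^{-1/2}.
\]
Since $\max h\ge\bar h$, the height is bounded below independently of $t$ and $N$. The Galerkin solution is therefore global.

\subsection{The balance of horizontal momentum}
Define
\begin{gather*}
Y=\int_0^hyu_2\,dy,\qquad\Sigma=\int_0^hy(\partial_yu_1+\partial_xu_2)\,dy,\qquad F_0=\beta_0u_1^-+\beta_1S^3u_1^+,\\
Q_0=\int_0^h(u_1^2-u_2^2)\,dy,\qquad Q_1=\int_0^hyu_1u_2\,dy,\qquad m=q+Y_x+\rho hh_{xt}.
\end{gather*}
We have $Y_x=\int_0^hy\,\partial_xu_2\,dy+hh_xu_2^+$ and $Q_0-h\bar u^2=\int_0^h((u_1-\bar u)^2-u_2^2)\,dy$. Hence Lemma~\ref{vel} gives
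\begin{equation}\label{mom}
\begin{gathered}
|Y|\lesssim h^{3/2}k,\qquad|Y_x|+|\Sigma|\lesssim h^{3/2}d,\\
|Q_0|\le k^2,\qquad|Q_0-h\bar u^2|\lesssim hkd,\qquad|Q_1|\lesssim\min(hk^2,h^2kd).
\end{gathered}
\end{equation}

The choice $\chi=z\Phi(t,x)$, with $v=\Phi/h$, produces the plug flow $w=(v,-yv_x)$ and $\psi=-(hv)_x$. For a positive solution, \eqref{wf} becomes
\begin{equation}\label{plug}
\begin{split}
&\frac d{dt}\int mv+\int(h_{xxx}-\gamma h_{xt})(hv)_{xx}+\int P''(h)hh_xv+\int F_0v\\
&\quad=\int(4\mu u_2^++Q_0)v_x+\int(\mu\Sigma-Q_1)v_{xx}+\int(q+Y_x)v_t+\rho\int h_{xt}(hv)_t .
\end{split}
\end{equation}
Let $\cV=L^2(0,T;H^2(\T))\cap H^1(0,T;L^2(\T))$. This space embeds in $C([0,T];H^1(\T))$ and is an algebra. It is stable under composition with smooth functions, and contains $h$, $1/h$ and $h_x$. By \eqref{mom} and Lemma~\ref{vel}, all integrals in \eqref{plug} are continuous maps from $v\in\cV$ to $L^1(0,T)$. By density, \eqref{plug} holds for all $v\in\cV$. For Galerkin solutions it holds for $v=h_x/h$, because $zh_x\in\cT_N$.

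\subsection{A weighted entropy inequality}
Fix a smooth nondecreasing function $f_0$ with $f_0=0$ on $(-\infty,0]$ and $f_0=1$ on $[1,\infty)$. Put $f=f_0^4$, so that $|f'|+|f''|\lesssim f^{1/2}$. The entropy density is
\begin{equation}\label{Lam}
\Lambda=\beta L+2\mu\frac{h_x^2}h,\qquad L=\log\frac Hh,\qquad\text{and it satisfies}\quad0\le\Lambda\lesssim h^{-1/3}.
\end{equation}

\begin{lemma}\label{entropy}
Consider a positive solution. Let $\xi\in\cV$, $\ph=f(\xi)$ and $v=\ph h_x/h$, and set
\begin{gather*}
\cH=\int(mv+\ph\Lambda),\qquad M=\int\ph h_{xxx}^2,\\
\cN=\|\xi_x\|_\infty+\|\xi_x\|_4^2+\|h^{1/3}\xi_{xx}\|_2+\|h^{1/3}\xi_t\|_2 .
\end{gather*}
Then $|\int mv|\lesssim1+\|\ph_x\|_2$, and
\begin{equation}\label{ent}
\cH'+\frac12M+\int\ph P''(h)h_x^2\le\int\ph_t\Lambda+C(D^{1/2}+D+\cN^2).
\end{equation}
For $\xi\equiv1$ the same statements hold for Galerkin solutions.
\end{lemma}
\begin{proof}
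Put $\ell=h_x/h$ and
\[
r_1=\ph|h_{xxx}|+|\ph_x|b+|h_x\ph_{xx}|,\qquad r_2=\ph h^{-1/6}b .
\]
By Lemma~\ref{geom}(a) and (b), $\|r_1\|_2+\|r_2\|_2\lesssim1+M^{1/2}+\cN$. Direct differentiation gives
\begin{equation}\label{vb}
|h\ell_x|\le b,\quad|hv_x|\lesssim b+|\ph_x|,\quad|(hv)_{xx}|\lesssim r_1,\quad|hv_{xx}|\lesssim r_1+\ph|h_x|b/h .
\end{equation}
The first assertion follows from $\int mv=\int(qv-Yv_x-\rho h_t(\ph h_x)_x)$, together with \eqref{mom}, \eqref{vb} and $|q|\le h^{1/2}k$.

We call a term {\em negligible} if it is bounded by
\[
CD^{1/2}(1+D^{1/2}+M^{1/2}+\cN)+CM^{1/2}\cN,
\]
and write $\approx$ for equality up to such terms. We go through the terms of \eqref{plug}.

{\em The beam.} Here $hv=\ph h_x$. We have $|\ph_x|\lesssim\ph^{1/2}|\xi_x|$ and $|\ph_{xx}|\lesssim\ph^{1/2}(|\xi_{xx}|+\xi_x^2)$. Therefore $\int h_{xxx}(hv)_{xx}\approx M$. The damping term is negligible by \eqref{vb}. So is
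\[
\int h_{xt}(hv)_t=\int h_{xt}(\ph h_{xt}+\ph_th_x).
\]
The potential term equals $\int\ph P''(h)h_x^2$.

{\em Friction.} By Lemma~\ref{vel}, $|F_0-\beta\bar u|\lesssim h^{1/2}d+h_x^2g$. Both $h^{1/2}\ell$ and $h_x^2\ell$ are bounded in $L^2$. Using $L_t=q_x/h$, we find
\[
\int F_0v\approx\beta\int\ph\bar u\ell=\beta\int\ph L_t+\beta\int\ph_x\bar u\approx\beta\int\ph L_t .
\]

{\em Viscosity.} We have $|\Sigma v_{xx}|\lesssim d(r_1+r_2)$, so this term is negligible. Next, use \eqref{ht}, \eqref{mass} and the identity $\ell h_{xt}=(h_x^2/2h)_t+\frac12\ell^2h_t$. Integration by parts gives
\[
-\int u_2^+v_x=\int\ph\Big(\frac{h_x^2}{2h}\Big)_t+\int\ph(\bar u-u_1^+)h_x\ell_x+\int\ph_x\Big(\frac{\bar u}2-u_1^+\Big)\frac{h_x^2}h .
\]
The last two integrands are bounded by $Cdr_2$ and $Cg|\ph_x|b$. They are negligible.

{\em Fluid inertia.} We have $v_t=\ph\ell_t+\ph_t\ell$ and $\ell_t=(h_t/h)_x$. By \eqref{mom}, \eqref{vb} and Lemma~\ref{vel},
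\begin{align*}
|Y_xv_t|+|q\ph_t\ell|&\lesssim g(g+|h_x\ph_t|),\\
|(Q_0-h\bar u^2)v_x|+|Q_1v_{xx}|&\lesssim kd(b+|\ph_x|)+k^2r_1 .
\end{align*}
These terms are negligible, because $\|k\|_2\lesssim1$ and $\|k\|_\infty+\|k^2\|_2\lesssim D^{1/2}$.

Two terms remain, and their singular parts cancel. Since $h_t=-h\bar u_x-\bar uh_x$,
\begin{align*}
\int q\ph\ell_t&=\int\ph\frac{h_t^2}h-\int\ph_x\bar uh_t\\
&=\int\ph h\bar u_x^2-\int\bar u^2(\ph h\ell_x+\ph_xh_x)-\int\ph_x\bar uh_t .
\end{align*}
The middle integral in the last line is $\int h\bar u^2v_x$. Hence
\[
\int q\ph\ell_t+\int h\bar u^2v_x=\int\ph h\bar u_x^2-\int\ph_x\bar uh_t .
\]
This is $O(D+\cN D^{1/2})$ by Lemma~\ref{vel}.

Altogether,
\[
\frac d{dt}\int mv+\int\ph\Lambda_t+M+\int\ph P''(h)h_x^2\approx0,
\]
and Young's inequality gives \eqref{ent}.
\end{proof}

\subsection{Decay of the energy, uniformly in the gap}
The following proposition is the central estimate of the paper. It includes the unregularized case $\eta=0$.

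\begin{proposition}\label{decay}
If a positive solution on $(0,T)$ satisfies $\int_0^T\|P(h)\|_2^2\,dt\le1$, then $\cE(t)\lesssim t^{-1/3}$ for a.e.\ $t\in(0,T)$.
\end{proposition}
\begin{proof}
We write $P$ for $P(h)$. For $\zeta$ on $\T$, we denote by $\partial^{-1}\zeta$ the primitive of $\zeta-\int\zeta$ with zero mean.

\medskip
{\bf Step 1. The conservation law.} Take $v$ smooth and independent of time in \eqref{plug}. Then
\[
-\int h_{xxx}(hv)_{xx}=\langle J,v_x\rangle,\qquad J=\tfrac52h_{xx}^2-3(h_xh_{xx})_x+(hh_{xx})_{xx},
\]
and $\int P''hh_xv=3\int Pv_x$. Thus, in the sense of distributions,
\begin{equation}\label{cons}
m_t+K_x+F=0,\qquad K=J-3P+K_0-\partial_xK_1,
\end{equation}
where
\begin{gather*}
K_0=Q_0+4\mu u_2^+-\tfrac\rho2h_t^2+2\gamma h_xh_{xt},\qquad K_1=\mu\Sigma-Q_1+\gamma hh_{xt},\\
F=F_0-\gamma h_{xx}h_{xt}.
\end{gather*}
Let $\delta$ be as in Lemma~\ref{geom}(c). By \eqref{mom} and Lemma~\ref{vel},
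\begin{equation}\label{Kb}
|K_0|+\delta^{-1}|K_1|\lesssim\kappa^2+h^{1/3}g\lesssim h^{1/3}g(1+\kappa),\qquad\|F\|_1\lesssim D^{1/2}.
\end{equation}
The mean of $K$ is
\begin{equation}\label{Kbar}
\bar K=\tfrac52\|h_{xx}\|_2^2+O(D^{1/2}+\|P\|_2).
\end{equation}
Put $\Pi=\partial^{-1}m$. Then \eqref{cons} becomes $\Pi_t=\bar K-K-\partial^{-1}F$. We also have
\begin{equation}\label{mb}
m=m_0+\partial_xm_1,\qquad|m_0|+\delta^{-1}|m_1|\lesssim h^{1/3}\kappa,
\end{equation}
with $m_0=q-\rho h_xh_t$ and $m_1=Y+\rho hh_t$.

\medskip
{\bf Step 2. The clock.} Fix an even function $0\le\theta\in C_c^\infty(-1,1)$ with integral one. For a distribution $\zeta$, put
\[
\zeta^\delta(x)=\langle\zeta,\vartheta^x\rangle,\qquad\vartheta^x(x')=\delta(x)^{-1}\theta\big((x'-x)/\delta(x)\big).
\]
We have $\Pi=\partial^{-1}m_0+m_1-\int m_1$ and $\cA m_1\lesssim h\delta^{-1/2}\|\kappa\|_2\lesssim1$. Hence $|\Pi^\delta|\le C_0$ for a constant $C_0\lesssim1$. Define
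\begin{equation}\label{clock}
\xi(t,x)=\int_0^t\big(\bar K-2\|F\|_1\big)\,dt'-\Pi^\delta(t,x)-C_0-1 .
\end{equation}

To differentiate $\xi$, write $\Pi^\delta=\Gamma(t,x,\delta(t,x))$, where $\Gamma(t,x,s)=\int_\R\Pi(t,x+sz)\theta(z)\,dz$. The function $\Gamma$ is $H^1$ in time with values in the smooth functions of $x$ and $s>0$. Each of
\[
\Gamma_x+\textstyle\int m_0,\qquad\Gamma_s,\qquad s\Gamma_{xx},\qquad s\Gamma_{xs},\qquad s\Gamma_{ss}
\]
has the form $\int_\R m(t,x+sz)\tilde\theta(z)\,dz$ with a fixed $\tilde\theta\in C_c^\infty(-1,1)$. Indeed, in the last four cases $\tilde\theta$ has zero mean, so the constant in $\Pi_x=m-\int m_0$ drops out. By \eqref{mb} and one integration by parts, all five quantities are bounded by $Ch^{1/3}\cA\kappa$ at $s=\delta$.

Moreover,
\[
|\delta_x|\le\tfrac12,\qquad|\delta_{xx}|\lesssim h^{-1/3}b,\qquad|\delta_t|\lesssim h^{-1/3}|h_t|.
\]
The chain rule gives
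\[
|\xi_x|\lesssim\|\kappa\|_2+\cA\kappa,\qquad h^{1/3}|\xi_{xx}|\lesssim(1+b)\cA\kappa,\qquad|\delta_t\Gamma_s|\lesssim|h_t|\cA\kappa .
\]
By Lemma~\ref{vel}, therefore,
\begin{equation}\label{xib}
\|\xi_x\|_2\lesssim1,\qquad\|\xi_x\|_\infty+\|\xi_x\|_4^2+\|h^{1/3}\xi_{xx}\|_2\lesssim D^{1/2}.
\end{equation}

The equation for $\Pi_t$ gives
\begin{equation}\label{xit}
\xi_t=J^\delta+\Theta_1-\Theta_2,
\end{equation}
where
\[
\Theta_1=(K_0-\partial_xK_1)^\delta-\delta_t\Gamma_s,\qquad\Theta_2=3P^\delta+2\|F\|_1-(\partial^{-1}F)^\delta .
\]
Since $\|\partial^{-1}F\|_\infty\le2\|F\|_1$, we have $0\le\Theta_2\le3P^\delta+4\|F\|_1$. By \eqref{Kb} and Lemmas~\ref{geom}(c) and~\ref{vel},
\begin{equation}\label{Th}
\|\Theta_1\|_2+\|h^{-1/3}\Theta_1\|_1\lesssim D^{1/2}.
\end{equation}
Finally, with primes on $\vartheta^x$ denoting derivatives in $x'$,
\[
J^\delta(x)=\int_{I_x}h_{xx}\,j^x\,dx',\qquad j^x=\tfrac52h_{xx}\vartheta^x+3h_x(\vartheta^x)'+h(\vartheta^x)'' .
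\]
On $I_x$ we have $h\lesssim\delta^{3/2}$ and $|h_x|\lesssim\delta^{1/2}$. Consequently
\begin{equation}\label{ker}
\|j^x\|_{L^2(I_x)}\lesssim\delta^{-1},\qquad\int_{I_x}j^x\,dx'=\tfrac12(h_{xx})^\delta(x),
\end{equation}
where the equality follows by integration by parts. In particular $h^{1/3}|J^\delta|\lesssim(\cA h_{xx}^2)^{1/2}$, which is bounded in $L^2$. We conclude that $\xi\in\cV$ and
\begin{equation}\label{Nb}
\cN\lesssim1+D^{1/2}+\|P\|_2 .
\end{equation}

\medskip
{\bf Step 3. The cost of switching on the entropy.} Let $\ph=f(\xi)$ and $\omega=f'(\xi)$, so that $0\le\omega\lesssim\ph^{1/2}$. By \eqref{Lam}, \eqref{xit}, \eqref{Th} and the sign of $\Theta_2$,
\begin{equation}\label{cost}
\int\ph_t\Lambda\le C\int\omega h^{-1/3}|J^\delta|+CD^{1/2}.
\end{equation}
Put $G=\omega h_{xx}$. For $x'\in I_x$ write $\omega(x)h_{xx}(x')=G(x)+e^x(x')$, that is,
\[
e^x(x')=G(x')-G(x)+(\omega(x)-\omega(x'))h_{xx}(x').
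\]
Then $\|e^x\|_{L^2(I_x)}\lesssim\delta^{3/2}r_3(x)$, where
\[
r_3^2=\cA\big(G_x^2+\|\omega_x\|_\infty^2h_{xx}^2\big).
\]
By \eqref{xib}, $\|r_3\|_2\lesssim M^{1/2}+D^{1/2}$. From \eqref{ker} we obtain
\[
\omega J^\delta=\tfrac12G\,(h_{xx})^\delta+O(\delta^{1/2}r_3),\qquad\omega\,(h_{xx})^\delta=G+O(\delta r_3).
\]
Since $G\,(h_{xx})^\delta=h_{xx}\,\omega\,(h_{xx})^\delta$, it follows that
\[
\omega h^{-1/3}|J^\delta|\lesssim\omega h^{-1/3}h_{xx}^2+(1+|h_{xx}|)r_3 .
\]
By Lemma~\ref{geom}(b) and \eqref{xib}, the integral of the first term on the right is $\lesssim M^{1/2}+1$. Thus \eqref{cost} yields
\[
\int\ph_t\Lambda\le C(1+M^{1/2}+D^{1/2}).
\]
We insert this and \eqref{Nb} into \eqref{ent}, and absorb $M^{1/2}$. The result is $\cH'\le C(1+D+\|P\|_2^2)$.

By \eqref{clock}, $\xi(0,\cdot)\le-1$. Hence $\ph$ and $\cH$ vanish for small $t$, and
\begin{equation}\label{Hb}
\cH(t)\le C(1+t)\qquad\text{for }0\le t\le T .
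\end{equation}
The initial entropy does not appear in this bound.

\medskip
{\bf Step 4. Conclusion.} Let $T'\le T$ and $0<E_*\le R$, and suppose that $\cE\ge E_*$ a.e.\ on $(0,T')$. Since $\cE$ is nonincreasing, it suffices to prove $T'\lesssim E_*^{-3}$.

The kinetic energy is $\lesssim\|\kappa^2\|_2\lesssim D^{1/2}$. So on $(0,T')$,
\begin{equation}\label{low}
\tfrac12\|h_{xx}\|_2^2\ge E_*-C(D^{1/2}+\|P\|_2).
\end{equation}
We also have $\int_0^t(D^{1/2}+\|P\|_2)\lesssim t^{1/2}$. Now \eqref{Kb}, \eqref{Kbar} and \eqref{clock} give
\[
\xi(t,x)\ge5E_*t-Ct^{1/2}-C\qquad\text{for all }x\in\T,\ t\le T'.
\]
Hence $\ph\equiv1$ on $[T_1,T']$, where $T_1=C_1E_*^{-2}$ and $C_1$ is a large constant.

If $T'\le T_1$, we are done. Otherwise we apply Lemma~\ref{entropy} on $(T_1,T')$ with $\xi\equiv1$. This gives the same $\cH$ and $M$, but now $\cN=0$, $\ph_t=0$ and $\cH\ge-C$. With \eqref{Hb} we get
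\[
\int_{T_1}^{T'}\|h_{xx}\|_2^2\,dt\le\int_{T_1}^{T'}M\,dt\lesssim1+T_1+\sqrt{T'} .
\]
By \eqref{low}, $E_*(T'-T_1)\lesssim1+T_1+\sqrt{T'}$. Therefore $T'\lesssim E_*^{-3}$.
\end{proof}

It remains to verify the assumption on $P$.

\begin{lemma}\label{pot}
Fix $T$ and Galerkin data $(h_0,\chi_0)$ with $E_0<R$. If $\eta>0$ is small enough, then for all $N$ for which the data are admissible,
\[
\int_0^T\|P(h)\|_2^2\,dt\le1,
\]
and $h$ is bounded in $L^2(0,T;H^3(\T))$ independently of $N$.
\end{lemma}
\begin{proof}
Here $C'$ may depend on the data and on $T$, but not on $\eta$ or $N$. We have $P''h_x^2=6|(\sqrt P)_x|^2$. Lemma~\ref{entropy} with $\xi\equiv1$ gives
\[
\sup_{t\le T}\int L+\int_0^T\big(\|h_{xxx}\|_2^2+\|(\sqrt P)_x\|_2^2\big)\,dt\le C'.
\]
Hence the set $\{h(t)<\eta^{1/4}\}$ has measure at most $C'/\log(1/\eta)$. Outside this set, $P^2\le\eta$. Since $\|P\|_1\le R$, we also have $\|P\|_\infty\lesssim1+\|(\sqrt P)_x\|_2$. Thus
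$\int_0^T\|P\|_2^2\,dt\le\eta T+C'/\log(1/\eta)$.
\end{proof}

\section{Convergence of approximate solutions}\label{conv}
We need two limits, and treat them together. Let $(u^j,h^j)$ be one of the following sequences on $(0,T)$, with $\cE^j(0)\le R$ and volumes at most $R$.
\begin{itemize}
\item[(A)] Galerkin solutions with $N=j\to\infty$, with fixed data and a fixed $\eta>0$ as in Lemma~\ref{pot}.
\item[(B)] Positive solutions with $\eta_j\to0$, whose data $(h_0^j,U_0^j)$ converge in $H^2(\T)\times\sX$ to finite-energy data $(h_0,U_0)$.
\end{itemize}

\subsection{Weak and weak* convergence}
By the energy bound and the Arzel\`a--Ascoli theorem, we may assume that
\begin{gather*}
h^j\to h\text{ in }C([0,T];C^1(\T)),\qquad h^j\overset*\rightharpoonup h\text{ in }L^\infty(0,T;H^2(\T)),\\
h_t^j\rightharpoonup h_t\text{ in }L^2(0,T;H^1(\T)),\qquad U^j\overset*\rightharpoonup U\text{ in }L^\infty(0,T;\sX).
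\end{gather*}
Let $\cW=\{(t,x)\in[0,T]\times\T:h>0\}$. In case (A) this is all of $[0,T]\times\T$. On compact rectangles in $\cW$ the functions $h^j$ are bounded below for large $j$. There, by Lemma~\ref{vel}, we may assume $\hat u^j\rightharpoonup\hat u$ in $L^2_tH^1_{x,z}$.

Since $k^j\lesssim\sqrt{h^j}\,g^j$, the fluid part of $U$ vanishes outside $\cW$. So $U=(\sqrt h\,\hat u,\sqrt\rho\,h_t)$. The constraints that define a state are linear in $(\hat u,h_t)$, with coefficients that converge locally uniformly, so they pass to the limit. We exhaust $\cW$ by compact sets and use weak lower semicontinuity. This shows that $(h,h_t,u)$ is a state for a.e.\ $t$, and that $\int_0^tD\le\liminf\int_0^tD^j$.

\subsection{Compactness}
\begin{proposition}\label{compact}
We have $h^j_{xx}\to h_{xx}$ in $L^2$ on compact subsets of $\cW$, and $U^j\to U$ in $L^2(0,T;\sX)$.
\end{proposition}
\begin{proof}
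For the first claim it suffices, by interpolation, to bound $h^j_{xxx}$ in $L^2$ on compact subsets of $\cW$. In case (A) this is Lemma~\ref{pot}. In case (B), choose a smooth $\xi$ which equals $1$ on the given set and has compact support in $\cW$. The functions $h^j$ are bounded below on this support. Therefore $\cH$, $\cN$ and $\int\ph_t\Lambda$ in Lemma~\ref{entropy} are bounded uniformly in $j$, and \eqref{ent} gives the bound.

We turn to the second claim. Let $I$ be a compact time interval, and let $\chi\in\cT(h(t))$ for all $t\in I$. In case (A) we take $\chi\in\bigcup_N\cT_N$. The function
\[
t\mapsto\langle U^j,W(h^j,\chi)\rangle_\sX
\]
has derivative $\cB_{\eta_j}(\chi)$ for large $j$, where $\eta_j=\eta$ in case (A). For the corresponding field $w^j$ we have
\[
|\nabla w^j|\le C_\chi(1+|h^j_{xx}|),\qquad|w^j_t|\le C_\chi(|h^j_t|+|h^j_{xt}|).
\]
By Lemma~\ref{vel}, the derivative is bounded by $C_\chi(1+(D^j)^{1/2})$. So these functions are equicontinuous, and they converge to $\langle U,W(h,\chi)\rangle_\sX$ for a.e.\ $t\in I$. By separability, countably many pairs $(I,\chi)$ suffice to show the following: for a.e.\ $t$, this convergence holds for a family of $\chi$ such that the vectors $W(h(t),\chi)$ span a dense subspace of $\sX(h(t))$.

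Fix such a $t$ at which the limit is a state, and consider a subsequence with $D^j(t)\le\lambda$. Along it:
\begin{itemize}
\item $h_t^j(t)$ is bounded in $H^1(\T)$;
\item $\hat u^j(t)$ is bounded in $H^1$ over compact subsets of $\{h(t)>0\}$;
\item $\int_{\{h^j<\eps\}}(k^j)^2\lesssim\eps\lambda$ for every $\eps>0$.
\end{itemize}
Hence $U^j(t)$ is precompact in $\sX$. Every limit point is the velocity vector of a state with height $h(t)$. By Lemma~\ref{dense}, both this limit point and $U(t)$ belong to $\sX(h(t))$. They have the same scalar products with a dense subspace, so they are equal.

We have shown that $1_{\{D^j\le\lambda\}}\|U^j-U\|_\sX\to0$ a.e.\ in $(0,T)$ for each $\lambda$. These norms are uniformly bounded, and $|\{D^j>\lambda\}|\le R/\lambda$. Dominated convergence, followed by $\lambda\to\infty$, completes the proof.
\end{proof}

\section{The limiting problem}\label{limit}
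\subsection{Passing to the limit}
Fix a test function $\chi$ with compact support in $(\cW\cap\{t<T\})\times[0,1]$. In case (A) we first take it with values in some $\cT_N$; such functions are dense in every $C^n$ norm.

In the ALE variables, the entries of $\nabla w^j$ are affine in $h^j_{xx}$, and those of $w^j_t$ are affine in $(h^j_t,h^j_{xt})$. The coefficients are smooth functions of $(t,x,z,h^j,h^j_x)$, and so they converge uniformly. By Proposition~\ref{compact}, $\nabla w^j$ converges strongly in $L^2$, while $w^j_t$ converges weakly in $L^2$. Thus in the viscous term and in $\int u^j\cdot w^j_t$, a weakly convergent factor multiplies a strongly convergent one.

On the support of $\chi$, the sequence $\hat u^j$ converges in $L^2$. It is also bounded in $L^2_tH^1_{x,z}$, which embeds in $L^2_tL^\infty_xL^2_z$. Hence $\hat u^j\otimes\hat u^j$ converges in $L^1_tL^2_xL^1_z$. Since $\nabla w^j$ is bounded in $L^\infty_tL^2_xL^\infty_z$, the convective term converges.

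The friction terms converge by weak continuity of the traces. The remaining beam terms are linear, except for $P'(h^j)$. This converges uniformly on the support of $\chi$: to $P'(h)$ in case (A), and to zero in case (B). The initial terms converge as well. We conclude as follows.

In case (A), the limit is a positive solution. Indeed, Proposition~\ref{compact} gives $\cE^j\to\cE$ in $L^1(0,T)$, so the monotonicity of the energy is preserved. The bounds of Lemma~\ref{pot} are preserved too.

In case (B), the limit satisfies \eqref{wf}. By weak lower semicontinuity it satisfies
\[
E(t)+\int_0^tD\le\liminf_j\cE^j(0)\qquad\text{for a.e. }t .
\]

\subsection{Proof of Theorem~\ref{main}}
Choose $\chi_n\in\cT(h_0)$ with $W(h_0,\chi_n)\to U_0$. Next choose positive trigonometric polynomials $h_0^n\to h_0$ in $H^2(\T)$, so close to $h_0$ that $W(h_0^n,\chi_n)\to U_0$. Replacing $\chi_n$ by a $C^1$-close function, we may assume $\chi_n\in\bigcup_N\cT_N$. We use all the preceding estimates with $R+1$ in place of $R$, and take $n$ large.

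Choose $0<\eta_n\le1/n$ so small that $\eta_n\int(h_0^n)^{-2}\le1/n$ and that Lemma~\ref{pot} applies with $T=n$. Case (A) gives a positive solution on $(0,n)$ with $\int_0^n\|P\|_2^2\le1$. By Proposition~\ref{decay},
\[
\cE^n(t)\le Ct^{-1/3}\qquad\text{for a.e. }t\in(0,n),
\]
where $C$ does not depend on $n$.

We have $\cE^n(0)\to E_0$. Case (B) and a diagonal argument in $T$ therefore give a global weak solution. By lower semicontinuity, $E(t)\le Ct^{-1/3}$ for a.e.\ $t$. Finally,
\[
\|h(t)-\bar h\|_\infty\le\|h_{xx}(t)\|_2\le Ct^{-1/6}
\]
for a.e.\ $t$. The bound on $\|h(t)-\bar h\|_\infty$ extends to all $t>0$ by continuity. \qed

\subsection{Proof of Theorem~\ref{noslip}}
Since $u_1$ vanishes at one end of each vertical segment, $|q|\le h^{3/2}d$. For $\zeta\in C^1(\T)$ and $\eps>0$, equation \eqref{mass} gives
\[
\Big|\frac d{dt}\int\zeta\log(h+\eps)\Big|
=\Big|\int\frac{q\zeta_x}{h+\eps}-\int\frac{q\zeta h_x}{(h+\eps)^2}\Big|
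\le\|\zeta\|_{C^1}\int_{\{h>0\}}d\,\Big(h^{1/2}+\frac{|h_x|}{h^{1/2}}\Big).
\]
By Lemma~\ref{geom}(a), the right-hand side is integrable in time, and it does not depend on $\eps$. Integrate over $(0,t)$, divide by $\log\eps$, and let $\eps\to0$. The quotient $\log(h+\eps)/\log\eps$ converges boundedly to the indicator function of $\{h=0\}$. Hence
\[
\int_{Z(t)}\zeta=\int_{Z(0)}\zeta\qquad\text{for all }\zeta\in C^1(\T),
\]
so the two sets differ by a null set. Both are closed, so an open interval contained in one is contained in the other. \qed

\section{Conclusions}
For the beam--fluid system, the boundary condition decides whether a contact of positive length can be undone. If either surface is a no-slip surface, it cannot. If both surfaces slip, with friction coefficients as large as we like, there is a solution for which all contact disappears in a time controlled by the energy and the volume. This complements the results on closing in \cite{GVHW,TW}, and supports the use of the slip condition proposed in \cite{MC} for contact problems.

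The proof uses the structural damping, chiefly to control the term $\rho\int\ph h_{xt}^2$ in Lemma~\ref{entropy}. Detachment for an undamped beam is not settled here, nor are the cases of three dimensions and of longitudinal displacement. It would also be of interest to find a condition at the contact line that singles out a unique solution.

\end{document}
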